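\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\tsub}{\mathrel{\tilde{\subset}}}
\newcommand{\Gpre}{\Gamma_{\rm pre}}
\newcommand{\RCD}{{\rm RCD}(K,N)}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Quasi-static crack growth in metric measure spaces]{Quasi-static crack growth in metric measure spaces and its stability under Gromov--Hausdorff convergence}
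\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49J45, 74R10, 30L99, 53C17, 53C23.}
\keywords{Variational fracture, quasi-static evolution, jump transfer, metric measure spaces, lower Ricci curvature bounds, sub-Riemannian geometry.}

\begin{abstract}
We prove that quasi-static crack evolutions in the sense of Francfort and Marigo exist in a class of metric measure spaces which includes $\RCD$ spaces, Carnot groups of any step, and closed sub-Riemannian manifolds. Nothing is assumed about the crack path. We then show that evolutions on compact $\RCD$ spaces pass to the limit under measured Gromov--Hausdorff convergence, even if the dimension collapses. Both results rest on a new construction for the transfer of jump sets. It needs no rectifiability, blow-up, or reflection, and relies instead on the fact that an interface has two sides. Without this property the transfer can fail.
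\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of brittle fracture of {\sc Francfort} and {\sc Marigo} \cite{FM}, the path of a crack is determined by minimizing the sum of an elastic energy and the area of the crack. An evolution has to meet three requirements: the crack never heals, the state at each time is a minimizer among all states with a larger crack, and the total energy changes exactly by the work of the loads. Existence was first proved in \cite{DT} for planar cracks with a bounded number of components. {\sc Francfort} and {\sc Larsen} \cite{FL} removed this restriction and treated scalar displacements in any dimension, working in the space $SBV$ \cite{AFP}. Later results cover nonlinear elasticity \cite{DFT,DL}, planar linearized elasticity \cite{FS}, and cohesive-type energies \cite{CF}. Evolutions have also been shown to persist under homogenization \cite{GP} and in the limit of thin films \cite{Bab}.

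The aim of this paper is to establish existence and stability of such evolutions when the body is a metric measure space $(X,d,\m)$. We consider the Griffith energy
\begin{equation}\label{eq:intro}
\int_X|\nabla u|^2\dd\m+\sigma(\Gamma),
\end{equation}
where $u$ is a scalar displacement which may jump across the crack $\Gamma$, and $\sigma$ is the surface measure induced by the perimeter of $X$.

The static theory of \eqref{eq:intro} goes back to {\sc Ambrosio, Miranda}, and {\sc Pallara} \cite{AMP}, who introduced $SBV$ functions in doubling spaces with a Poincar\'e inequality. For Carnot--Carath\'eodory spaces with rectifiable boundaries we refer to \cite{DDV,DM}. On spaces with Ricci curvature bounded from below, the Dirichlet integral \cite{GMS} and the perimeter \cite{AH,ABS} are each known to be stable under measured Gromov--Hausdorff convergence. To our knowledge, the existence of crack evolutions has remained open in all of these settings, and so has their behavior along converging spaces.

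The obstacle is the \emph{jump transfer} of \cite{FL}, on which the passage to the limit in the minimality condition depends. There, the limiting crack is covered by cubes in which it is almost flat, and a competitor is reflected from both sides onto the approximating crack. In a metric space there are no such cubes and no reflections. Boundaries of sets of finite perimeter are rectifiable in $\RCD$ spaces \cite{BPS1} and, according to a recent preprint, in all Carnot groups \cite{Carnot}. However, these results describe the boundary itself and do not provide a reflection of the surrounding space.

We prove two theorems. First, evolutions exist under four hypotheses on $(X,d,\m)$, see Theorem~\ref{th:existence}. The decisive one is that three disjoint sets cannot share a piece of boundary. The hypotheses hold on bounded open subsets of $\RCD$ spaces, of Carnot groups, and of closed sub-Riemannian manifolds, see Proposition~\ref{prop:examples}. No regularity of the domain or of its Dirichlet part is required. Secondly, if compact $\RCD$ spaces converge in the measured Gromov--Hausdorff sense, then evolutions on them converge, up to a subsequence, to an evolution on the limit space, see Theorem~\ref{th:GH}. Displacements, elastic energies, and crack measures converge at every time.

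The main new ingredient is the proof of the jump transfer. Given a competitor $v$, we compose it near the crack with a staircase function with very small steps. This costs little energy, and the resulting function $\tilde v$ has a \emph{piecewise constant jump height} on most of the crack. A jump of constant height $c_i$ can be removed by subtracting $c_i$ times a characteristic function, and it can be reinstated elsewhere by adding another one. The transferred competitor is
\begin{equation}\label{eq:formula}
v_k=\tilde v+\sum\nolimits_i c_i\,\eta_i\,\big(\one_{E_{i,k}}-\one_{E_i}\big),
\end{equation}
where $\eta_i$ are cut-off functions. As in \cite{FL}, the sets $E_{i,k}$ are superlevel sets of the approximating displacements, chosen by the coarea formula so that locally their boundaries lie almost entirely in the approximating crack. Since \eqref{eq:formula} involves only sums and products, the construction also works when the space changes with $k$.

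The paper is structured as follows. Section~\ref{sec:setting} contains the model and the statements. Section~\ref{sec:compact} deals with compactness and lower semicontinuity. In Section~\ref{sec:limit} we deduce both theorems from the jump transfer, whose proof is given in Section~\ref{sec:transfer} for a fixed space and in Section~\ref{sec:varying} for converging spaces. The hypotheses are verified for our examples in Appendix~\ref{sec:appendix}.

\section{The setting and main results}\label{sec:setting}

In this section we describe the admissible spaces and the model, and we state our results.

\subsection{The class of spaces}

Let $(X,d)$ be a locally compact separable metric space with a finite Borel measure $\m$. All functions in $BV(X)$ and $\Lip(X)$ are understood to be bounded, and $\Lip(X)$ carries the norm $\|\cdot\|_{\Lip}$ given by the supremum plus the Lipschitz constant. We write $\lip f$ for the pointwise Lipschitz constant. For $u\in L^\infty(X)$ and $A\subset X$ open, let
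\[
|Du|(A):=\inf\Big\{\liminf_{j\to\infty}\int_A\lip f_j\dd\m\colon\ f_j\text{ locally Lipschitz on }A,\ f_j\to u\text{ in }L^1(A)\Big\}.
\]
If $|Du|(X)<\infty$, we write $u\in BV(X)$. Then $|Du|$ extends to a finite Borel measure, see \cite{Mir,ADM}. On an open set $A$ it depends only on $u|_A$, and $|Du|(A)$ is lower semicontinuous in $L^1$. For Lipschitz $\psi\colon\R\to\R$ and bounded, locally Lipschitz $\eta$ with $\lip\eta\in L^1$ one has
\begin{equation}\label{eq:calculus}
|D(u+v)|\le|Du|+|Dv|,\quad |D\psi(u)|\le\|\psi'\|_\infty|Du|,\quad |D(\eta u)|\le|\eta||Du|+|u|\lip\eta\,\m .
\end{equation}
With the perimeter $P(E,\cdot):=|D\one_E|$ and $P(E):=P(E,X)$, the coarea formula reads
\begin{equation}\label{eq:coarea}
|Du|(B)=\int_\R P(\{u>t\},B)\dd t\qquad\text{for all Borel sets }B .
\end{equation}
We denote the Lebesgue decomposition with respect to $\m$ by $|Du|=|\nabla u|\,\m+|D^su|$. We assume the following.

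\begin{itemize}
\item[(H1)] \emph{Surface measure:} There is a Borel measure $\sigma$, in general not $\sigma$-finite, such that each set $E$ of finite perimeter admits a Borel set $\partial^*E$ with $\m(\partial^*E)=0$ and $P(E,\cdot)=\sigma\res\partial^*E$.
\item[(H2)] \emph{Two-sidedness:} If $E_1,E_2,E_3$ are pairwise disjoint sets of finite perimeter, then $\sigma(\partial^*E_1\cap\partial^*E_2\cap\partial^*E_3)=0$.
\item[(H3)] \emph{Compactness:} Sequences with $\sup_k(\|u_k\|_\infty+|Du_k|(X))<\infty$ are precompact in $L^1(X)$.
\end{itemize}

For doubling spaces with a Poincar\'e inequality, condition (H2) goes back to \cite{BPR}. A \emph{crack} is a Borel set $\Gamma$ with $\m(\Gamma)=0$ and $\sigma(\Gamma)<\infty$. The symbol $\tsub$ denotes inclusion up to a $\sigma$-null set. We write $u\in SBV^2(X)$ if $u\in BV(X)$, $|\nabla u|\in L^2(X)$, and $|D^su|$ is concentrated on some crack $\Gamma$. In this case $|D^su|\le2\|u\|_\infty\,\sigma\res\Gamma$ by \eqref{eq:coarea}. The \emph{jump set} $J_u$ is the part of $\Gamma$ where the density of $|D^su|$ with respect to $\sigma\res\Gamma$ is positive. For every Borel set $B$ we thus have
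\[
J_u\tsub B\quad\Longleftrightarrow\quad|D^su|(X\setminus B)=0 ,
\]
and $J_u$ is unique up to $\sigma$-null sets. By \eqref{eq:calculus}, $SBV^2(X)$ is a vector space, $J_{u+v}\tsub J_u\cup J_v$, and neither composition nor multiplication with a Lipschitz function enlarges the jump set. We set
\[
\D(u):=\int_X|\nabla u|^2\dd\m,\qquad\|u\|_*:=\D(u)^{1/2}+\|u\|_{L^2(X)} .
\]
Our last hypothesis says that the material is linearly elastic.
\begin{itemize}
\item[(H4)] \emph{Quadratic energy:} $\D$ satisfies the parallelogram law on $SBV^2(X)$.
\end{itemize}
The associated symmetric bilinear form is denoted by $\D(u,v)$.

\begin{proposition}[Examples]\label{prop:examples}
Hypotheses {\rm(H1)--(H4)} hold if $X$ is a bounded open subset of one of the following spaces:
\begin{itemize}
\item[\rm(i)] an $\RCD$ space with $N<\infty$;
\item[\rm(ii)] a Carnot group with its Carnot--Carath\'eodory distance and Haar measure;
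\item[\rm(iii)] a closed connected manifold with a smooth volume form and the Carnot--Carath\'eodory distance of finitely many smooth bracket-generating vector fields.
\end{itemize}
In each case $\sigma$ can be taken to be the least upper bound of all perimeter measures.
\end{proposition}

For bounded open sets $X\subset\R^n$ one may also take $\sigma=\mathcal H^{n-1}$, and the above notions are the usual ones.

\subsection{Existence of quasi-static crack evolutions}

The data are a load $g\in W^{1,1}([0,1];\Lip(X))$, a Borel set $X_D\subset X$ on which the displacement is prescribed, a pre-existing crack $\Gpre$, and the stiffness $\beta\ge0$ of an elastic foundation. Both $X_D$ and $\Gpre$ may be empty. We define
\[
\W(t,u):=\D(u)+\beta\int_X|u-g(t)|^2\dd\m,\qquad\E(t,u,\Gamma):=\W(t,u)+\sigma(\Gamma),
\]
and we let $AD(t)$ be the set of all $u\in SBV^2(X)$ with $u=g(t)$ a.e.\ on $X_D$. The model of \cite{FM,FL} corresponds to $\beta=0$. Given a crack $\Gamma$, we call $(u,\Gamma)$ \emph{stable at time $t$} if $u\in AD(t)$, $J_u\tsub\Gamma$, and
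\begin{equation}\label{eq:stable}
\W(t,u)\le\W(t,v)+\sigma(J_v\setminus\Gamma)\qquad\text{for all }v\in AD(t).
\end{equation}
Equivalently, $\E(t,u,\Gamma)\le\E(t,v,\Gamma')$ whenever $v\in AD(t)$ and $\Gamma\cup J_v\tsub\Gamma'$.

\begin{definition}\label{def:evolution}
A \emph{quasi-static crack evolution} is a map $t\mapsto(u(t),\Gamma(t))$, $t\in[0,1]$, with the following properties.
\begin{itemize}
\item[\rm(a)] \emph{Initial condition:} $u(0)$ minimizes $v\mapsto\E(0,v,\Gpre\cup J_v)$ in $AD(0)$, and $\Gamma(0)=\Gpre\cup J_{u(0)}$.
\item[\rm(b)] \emph{Irreversibility:} $\Gamma(s)\tsub\Gamma(t)$ for $s\le t$.
\item[\rm(c)] \emph{Global stability:} $(u(t),\Gamma(t))$ is stable at time $t$, for all $t$.
\item[\rm(d)] \emph{Energy balance:} $s\mapsto\D(u(s),\dot g(s))$ is integrable, and for all $t$
\[
\E(t,u(t),\Gamma(t))=\E(0,u(0),\Gamma(0))+2\int_0^t\D(u(s),\dot g(s))\dd s .
\]
\end{itemize}
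\end{definition}

\begin{theorem}[Existence]\label{th:existence}
Let $(X,d,\m)$ satisfy {\rm(H1)--(H4)}. Then a quasi-static crack evolution exists for all data $g$, $X_D$, $\Gpre$, and $\beta$ as above. In particular, this is true in all spaces of Proposition~\ref{prop:examples}.
\end{theorem}

\subsection{Stability under Gromov--Hausdorff convergence}\label{sec:GH}

Fix $K\in\R$ and $N<\infty$. Let $(Z,d)$ be a compact metric space and let $\m_k\rightharpoonup\m$ be weakly converging probability measures on $Z$, with supports $X_k$ and $X$. We assume that each $(X_k,d,\m_k)$ is an $\RCD$ space and that $X$ is not a point. Then $(X,d,\m)$ is an $\RCD$ space as well. This is the usual realization of measured Gromov--Hausdorff convergence \cite{GMS}. Typical examples are closed manifolds with uniform bounds on the diameter and, from below, on the Ricci curvature. The limit may be singular and of lower dimension. Objects defined on $X_k$ carry the index $k$.

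For uniformly bounded functions $u_k$ on $X_k$ and a bounded function $u$ on $X$, we write $u_k\to u$ if for each $\varepsilon>0$ there is a bounded continuous $\varphi$ on $Z$ with
\begin{equation}\label{eq:conv}
\|u-\varphi\|_{L^1(\m)}+\limsup_{k\to\infty}\|u_k-\varphi\|_{L^1(\m_k)}\le\varepsilon .
\end{equation}
For such sequences this is the $L^1$- and $L^2$-strong convergence of \cite{GMS,AH}. It is preserved by sums, products, and continuous compositions, and it implies $\int u_k\dd\m_k\to\int u\dd\m$. Moreover, $\one_{\{u_k>t\}}\to\one_{\{u>t\}}$ whenever $\m(\{u=t\})=0$.

\begin{theorem}[Convergence of evolutions]\label{th:GH}
Let $\beta>0$ and $g\in W^{1,1}([0,1];\Lip(Z))$. For each $k$, let $t\mapsto(u_k(t),\Gamma_k(t))$ be a quasi-static crack evolution on $X_k$ with load $g$ and $X_D=\Gpre=\emptyset$. Then there are a subsequence and a quasi-static crack evolution $t\mapsto(u(t),\Gamma(t))$ on $X$ with the same data such that, for all $t\in[0,1]$, the following holds.
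\begin{itemize}
\item[\rm(i)] \emph{Displacements:} $u_k(t)\to u(t)$.
\item[\rm(ii)] \emph{Bulk and surface energy:} $\D_k(u_k(t))\to\D(u(t))$ and $\sigma_k(\Gamma_k(t))\to\sigma(\Gamma(t))$.
\item[\rm(iii)] \emph{Cracks:} $\sigma_k\res\Gamma_k(t)\rightharpoonup\sigma\res\Gamma(t)$ weakly as measures on $Z$.
\end{itemize}
\end{theorem}

At $t=0$, the theorem says that minimizers and minimal values of the Mumford--Shah functional converge along a subsequence.

\subsection{The role of two-sidedness}

Without (H2), limits of stable pairs need not be stable, so that Theorem~\ref{th:transfer} below fails. Let $X$ consist of three unit segments joined at a point $o$, with the path distance and the length measure, cf.\ \cite{BPR}. Then (H1), (H3), and (H4) hold, with $\sigma$ the counting measure. Let $\beta=0$ and $X_D=\{d(\cdot,o)\ge\frac12\}$, and prescribe the values $1$, $\frac14$, and $-\frac14$ on the three components of $X_D$.

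For $k\ge3$, let $\Gamma_k$ consist of the point of the first segment at distance $1/k$ from $o$. The elastic minimizer $u_k$ for this crack has energy $\frac14$. Since each further crack point costs $1$, the pair $(u_k,\Gamma_k)$ is stable. The limit $u$ has energy $\frac14$ and $J_u=\{o\}$. However, the admissible function which is constant on each segment has the same jump set and no elastic energy.

\section{Compactness and lower semicontinuity}\label{sec:compact}

To prove both theorems at once, we work in either of the following situations.
\begin{itemize}
\item[(F)] \emph{Fixed space:} $Z=X_k=X$ satisfies (H1)--(H4), $\m_k=\m$, and $X_D$, $\Gpre$ are arbitrary. Here \eqref{eq:conv} is convergence in $L^1(X)$.
\item[(V)] \emph{Varying spaces:} the setting of Subsection~\ref{sec:GH}, with $X_D=\Gpre=\emptyset$.
\end{itemize}
In situation (V) we use four known facts.
\begin{itemize}
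\item[(V1)] If $\sup_k(\|u_k\|_\infty+|Du_k|(X_k))<\infty$, a subsequence converges in the sense of \eqref{eq:conv}.
\item[(V2)] If moreover $u_k\to u$, then $u\in BV(X)$ and $|Du|(A)\le\liminf_k|Du_k|(A)$ for all open $A\subset Z$.
\item[(V3)] If $E\subset X$ has finite perimeter, then along a subsequence there are $E_k\subset X_k$ with $\one_{E_k}\to\one_E$ and $P(E_k,\cdot)\rightharpoonup P(E,\cdot)$ weakly on $Z$.
\item[(V4)] For $\varphi\in\Lip(Z)$ there are uniformly bounded $f_k\in SBV^2(X_k)$ without jumps such that $\|f_k-\varphi\|_{L^2(\m_k)}\to0$ and $\limsup_k\D_k(f_k)\le\D(\varphi)$.
\end{itemize}
For (V1)--(V3) see \cite{AH} and \cite[Section 3]{ABS}. The version of (V2) for functions follows from the one for sets by \eqref{eq:coarea} and Fatou's lemma. Fact (V4) follows by truncation from the Mosco convergence of Cheeger energies \cite{GMS}. Here one uses that $|Df|\le|\nabla f|_w\,\m$ for Sobolev functions, where $|\nabla f|_w$ is the minimal weak upper gradient, with equality for Lipschitz functions \cite{GH}. In situation (F), statements (V1) and (V2) hold by (H3) and by the definition of $|Du|$.

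\begin{lemma}[Locality]\label{lem:local}
For $z\in BV(X)$ and $E$ of finite perimeter we have
\begin{equation}\label{eq:product}
|D(z\one_E)|\le\one_E|\nabla z|\,\m+|D^sz|+\|z\|_\infty P(E,\cdot).
\end{equation}
Moreover, $|\nabla u|=|\nabla v|$ a.e.\ on $\{u=v\}$ for all $u,v\in BV(X)$.
\end{lemma}

\begin{proof}
Let $A$ be open. Choose locally Lipschitz $f_j\colon A\to[0,1]$ with $f_j\to\one_E$ in $L^1(A)$ and $\int_A\lip f_j\dd\m\to P(E,A)$. By \eqref{eq:calculus},
\[
|D(zf_j)|(A)\le\int_Af_j|\nabla z|\dd\m+|D^sz|(A)+\|z\|_\infty\int_A\lip f_j\dd\m .
\]
Letting $j\to\infty$ gives \eqref{eq:product} on open sets, and hence on Borel sets.

For the second claim it suffices to show that $|\nabla w|=0$ a.e.\ on $\{w=0\}$ for $w=(u-v)^\pm$. Let $t>0$ be such that $E=\{w>t\}$ has finite perimeter, and let $z=(w-t)^+$. Since $z=z\one_E$ and $P(E,\cdot)\perp\m$, inequality \eqref{eq:product} gives $|\nabla z|=0$ a.e.\ on $\{w=0\}$. Therefore
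\[
\int_{\{w=0\}}|\nabla w|\dd\m\le|D(w-z)|(X)=\int_0^tP(\{w>s\})\dd s,
\]
and the right-hand side vanishes as $t\to0$.
\end{proof}

We call a sequence $u_k\in SBV^2(X_k)$ \emph{bounded} if $\sup_k(\|u_k\|_\infty+\D_k(u_k)+\sigma_k(J_{u_k}))<\infty$. We write $u_k\rightharpoonup u$ if it is bounded and $u_k\to u$. If in addition $\D_k(u_k)\to\D(u)$, we say that $u_k\to u$ \emph{strongly}. The next result is a version of Ambrosio's compactness theorem. Its proof is modeled on the chain rule argument of \cite{A95}, see also \cite{AMP}.

\begin{theorem}[Compactness]\label{th:compact}
Each bounded sequence has a subsequence with $u_k\rightharpoonup u$ for some $u$. Whenever $u_k\rightharpoonup u$, we have $u\in SBV^2(X)$ and
\[
\D(u)\le\liminf_{k\to\infty}\D_k(u_k),\qquad\sigma(J_u\cap A)\le\liminf_{k\to\infty}\sigma_k(J_{u_k}\cap A)\quad\text{for all open }A\subset Z .
\]
\end{theorem}

\begin{proof}
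Since $|Du_k|(X_k)\le\int|\nabla u_k|\dd\m_k+2\|u_k\|_\infty\sigma_k(J_{u_k})$, the first claim follows from (V1).

Let $u_k\rightharpoonup u$, and pass to a subsequence which attains the lower limit in question. We may assume that $\sigma_k\res J_{u_k}$ and $|\nabla u_k|\,\m_k$ converge in duality with $C_c(Z)$. Call the first limit $\nu$. By the Cauchy--Schwarz inequality, the second has the form $h\m$ with $\int h^2\dd\m\le\liminf_k\D_k(u_k)$. For a bounded open interval $I$, let $T_I$ be the truncation to $\bar I$. From \eqref{eq:calculus} and \eqref{eq:coarea} we get $|DT_Iu_k|\le|\nabla u_k|\,\m_k+|I|\,\sigma_k\res J_{u_k}$. Thus (V2) gives $|DT_Iu|(A)\le(h\m+|I|\nu)(\bar A)$ for all open $A\Subset Z$. By regularity of the measures,
\begin{equation}\label{eq:truncated}
|DT_Iu|\le h\m+|I|\,\nu .
\end{equation}
Lemma~\ref{lem:local} yields $|\nabla u|\le h+|I|\frac{{\rm d}\nu}{{\rm d}\m}$ a.e.\ on $\{u\in I\}$. Using short intervals with rational endpoints, we obtain $|\nabla u|\le h$.

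Let $S$ be an $\m$-null Borel set carrying $|D^su|$, and put $S_t:=S\cap\partial^*\{u>t\}$. By \eqref{eq:truncated} and \eqref{eq:coarea} we have $\int_I\sigma(S_t\cap A)\dd t\le|I|\,\nu(A)$ for all $I$ and all open $A$. We differentiate in $I$, letting $A$ range over a countable base which is closed under finite unions. This gives a set $T\subset\R$ of full measure with $\sigma\res S_t\le\nu$ for $t\in T$. The same bound holds for every countable union of such sets $S_t$. Among these unions choose one, $\Gamma$, of maximal $\sigma$-measure. Then $\Gamma$ is a crack and $S_t\tsub\Gamma$ for all $t\in T$, so that $|Du|(S\setminus\Gamma)=0$ by \eqref{eq:coarea}. Hence $u\in SBV^2(X)$ and $\sigma(J_u\cap A)\le\nu(A)\le\liminf_k\sigma_k(J_{u_k}\cap A)$.
\end{proof}

\begin{corollary}\label{cor:lsc}
\begin{itemize}
\item[\rm(i)] Let $\Gamma_k$ be cracks in $X_k$ with $\Gpre\tsub\Gamma_k$. For $j$ in an at most countable set, let $w^j_k\rightharpoonup w^j$ with $J_{w^j_k}\tsub\Gamma_k$. Then $\Gamma:=\Gpre\cup\bigcup_jJ_{w^j}$ satisfies $\sigma(\Gamma\cap A)\le\liminf_k\sigma_k(\Gamma_k\cap A)$ for all open $A\subset Z$.
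\item[\rm(ii)] If $u_k\rightharpoonup u$ on a fixed space and $\Gamma$ is a crack, then $\sigma(J_u\setminus\Gamma)\le\liminf_k\sigma(J_{u_k}\setminus\Gamma)$.
\item[\rm(iii)] Sums of strongly converging sequences converge strongly. If $u_k\to u$ strongly, then $\D_k(u_k,\varphi)\to\D(u,\varphi)$ for all $\varphi\in\Lip(Z)$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The measure of $\Gamma\cap A$ is approximated from below by finite disjoint unions of compact sets, each contained in $\Gpre\cap A$ or in some $J_{w^j}\cap A$. Choose disjoint open neighborhoods of these sets in $A$. On each of them apply either the inclusion $\Gpre\tsub\Gamma_k$ or Theorem~\ref{th:compact}.

(ii) For compact $C\subset\Gamma$, Theorem~\ref{th:compact} with $A=X\setminus C$ gives $\sigma(J_u\setminus\Gamma)\le\liminf_k\sigma(J_{u_k}\setminus\Gamma)+\sigma(\Gamma\setminus C)$. The last term can be made arbitrarily small.

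(iii) By (H4), $\D_k(u_k+v_k)+\D_k(u_k-v_k)\to\D(u+v)+\D(u-v)$. Both terms are lower semicontinuous, so both converge. Next, lower semicontinuity along $u_k+\lambda\varphi$ gives $\liminf_k2\lambda\D_k(u_k,\varphi)\ge2\lambda\D(u,\varphi)-C\lambda^2$. We divide by $|\lambda|$ and let $\lambda\to0$ from both sides.
\end{proof}

\section{Passage to the limiting evolution}\label{sec:limit}

In this section we prove Theorems~\ref{th:existence} and~\ref{th:GH}. The following result is the heart of the matter. Its proof is postponed to Sections~\ref{sec:transfer} and~\ref{sec:varying}.

\begin{theorem}[Jump transfer]\label{th:transfer}
In situation {\rm(F)} or {\rm(V)}, let $\Gamma_k$, $w^j_k$, and $\Gamma$ be as in Corollary~\ref{cor:lsc}{\rm(i)}, with $w^j_k=0$ on $X_D$. Let $v\in SBV^2(X)$ with $v=0$ on $X_D$, and let $\varepsilon>0$. Then there are $\hat v\in SBV^2(X)$ and, along a subsequence, $v_k\in SBV^2(X_k)$ with $v_k=0$ on $X_D$ such that
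\[
v_k\to\hat v\ \text{strongly},\qquad\|\hat v-v\|_*\le\varepsilon,\qquad\limsup_{k\to\infty}\sigma_k(J_{v_k}\setminus\Gamma_k)\le\sigma(J_v\setminus\Gamma)+\varepsilon .
\]
\end{theorem}

The rest of this section follows the scheme of \cite{FL}. Lemma~\ref{lem:two} adapts an estimate from \cite{Gia}. To obtain convergence at all times, we add the discontinuities of the limiting surface energy to the countable set of times, as is done in \cite{DF}. We repeatedly use that, with $\Delta=g(t)-g(s)$, the map $u\mapsto u+\Delta$ sends $AD(s)$ to $AD(t)$, preserves jump sets, and satisfies
\begin{equation}\label{eq:shift}
\W(t,u+\Delta)=\W(s,u)+2\D(u,\Delta)+\D(\Delta).
\end{equation}
We abbreviate $[z]:=(\D(z)+\beta\|z\|_{L^2}^2)^{1/2}$.

\begin{lemma}[Comparison of stable pairs]\label{lem:two}
Let $(u,\Gamma)$ be stable at time $s$, let $(u',\Gamma')$ be stable at time $t$, and let $\Gamma\tsub\Gamma'$. Then
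\[
[u-u']\le3\,[g(t)-g(s)]+\sigma(\Gamma'\setminus\Gamma)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\Delta=g(t)-g(s)$, $y=u'-\Delta$, and $z=u-y$. Then $z=0$ on $X_D$ and $J_z\tsub\Gamma'$. Testing the stability of $u'$ with $u'+\lambda z$ shows $\D(u',z)+\beta\int(u'-g(t))z\dd\m=0$. Since $y-g(s)=u'-g(t)$, expanding $u=y+z$ gives
\[
\W(s,u)=\W(s,y)-2\D(\Delta,z)+[z]^2 .
\]
The stability of $u$ yields $\W(s,u)\le\W(s,y)+\sigma(\Gamma'\setminus\Gamma)$. Hence $[z]^2\le2[\Delta][z]+\sigma(\Gamma'\setminus\Gamma)$. The claim follows because $u-u'=z-\Delta$.
\end{proof}

\begin{proposition}[Limits of approximate evolutions]\label{prop:limit}
In situation {\rm(F)} or {\rm(V)}, let $\tau_k\colon[0,1]\to[0,1]$ satisfy $\tau_k(0)=0$ and $\tau_k(t)\to t$ for all $t$. Let $t\mapsto(u_k(t),\Gamma_k(t))$ satisfy {\rm(a)} and {\rm(b)} of Definition~\ref{def:evolution} on $X_k$, with $\sup_{k,t}\|u_k(t)\|_\infty<\infty$. Assume that $(u_k(t),\Gamma_k(t))$ is stable at time $\tau_k(t)$, and that $e_k(t):=\E_k(\tau_k(t),u_k(t),\Gamma_k(t))$ satisfies
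\begin{equation}\label{eq:approx}
e_k(t)\le e_k(0)+2\int_0^{\tau_k(t)}\D_k(u_k(s),\dot g(s))\dd s+\rho_k,\qquad\rho_k\to0 .
\end{equation}
Then there are a subsequence and a quasi-static crack evolution $t\mapsto(u(t),\Gamma(t))$ on $X$ such that, for all $t$ and all open $A\subset Z$,
\begin{gather}
\W_k(\tau_k(t),u_k(t))\to\W(t,u(t)),\qquad\sigma_k(\Gamma_k(t))\to\sigma(\Gamma(t)),\label{eq:energies}\\
\sigma(\Gamma(t)\cap A)\le\liminf_{k\to\infty}\sigma_k(\Gamma_k(t)\cap A).\label{eq:cracklsc}
\end{gather}
If $\beta>0$, then also $u_k(t)\to u(t)$ for all $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: Compactness.} Testing stability with $g(\tau_k(t))$ bounds $\W_k(\tau_k(t),u_k(t))$ uniformly. By (a) and \eqref{eq:approx}, also $\sigma_k(\Gamma_k(t))$ is uniformly bounded. By Helly's theorem we may assume that $\sigma_k(\Gamma_k(t))\to\lambda(t)$ for all $t$, with $\lambda$ nondecreasing. Let $T\subset[0,1]$ be a countable dense set containing $0$ and the discontinuities of $\lambda$. By Theorem~\ref{th:compact} and a diagonal argument, $u_k(t)\rightharpoonup u(t)\in AD(t)$ for all $t\in T$. For every $t\in[0,1]$ we set
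\[
\Gamma(t):=\Gpre\cup\bigcup_{s\in T,\ s\le t}J_{u(s)} .
\]
Then (b) holds. Corollary~\ref{cor:lsc}(i) gives \eqref{eq:cracklsc}, and in particular $\sigma(\Gamma(t))\le\lambda(t)$.

\emph{Step 2: Times in $T$.} Let $\hat g:=g$ in situation (F) and $\hat g:=0$ in situation (V). Fix $t\in T$ and $v\in AD(t)$. We apply Theorem~\ref{th:transfer} to the function $v-\hat g(t)$, the cracks $\Gamma_k(t)$, and the sequences $u_k(s)-\hat g(\tau_k(s))$ with $s\in T\cap[0,t]$. The functions $v_k+\hat g(\tau_k(t))$ are competitors at time $\tau_k(t)$, and they converge strongly to $\hat v+\hat g(t)$. We may start from any subsequence and take $\varepsilon$ arbitrarily small. Therefore
\begin{equation}\label{eq:limsup}
\W(t,u(t))\le\liminf_{k}\W_k(\tau_k(t),u_k(t))\le\limsup_{k}\W_k(\tau_k(t),u_k(t))\le\W(t,v)+\sigma(J_v\setminus\Gamma(t)).
\end{equation}
This proves (c) for $t\in T$. The choice $v=u(t)$ shows that $u_k(t)\to u(t)$ strongly. With Corollary~\ref{cor:lsc}(iii) we obtain
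\begin{equation}\label{eq:power}
\W_k(\tau_k(t),u_k(t))\to\W(t,u(t)),\qquad\D_k(u_k(t),\varphi)\to\D(u(t),\varphi)\quad\text{for all }\varphi\in\Lip(Z).
\end{equation}
At $t=0$ we also use Theorem~\ref{th:transfer} with $\Gamma_k=\Gpre$ and no sequences $w^j_k$. Together with the minimality of $u_k(0)$, this gives
\[
\E(0,u(0),\Gamma(0))\le\liminf_ke_k(0)\le\limsup_ke_k(0)\le\E(0,v,\Gpre\cup J_v)\qquad\text{for all }v\in AD(0).
\]
Hence (a) holds and $e_k(0)\to\E(0,u(0),\Gamma(0))$.

\emph{Step 3: The remaining times.} For $t\notin T$, choose $s_j\in T$ with $s_j\nearrow t$ such that $u(s_j)\rightharpoonup u(t)$ for some $u(t)\in AD(t)$. By Corollary~\ref{cor:lsc}(ii), $J_{u(t)}\tsub\Gamma(t)$. The sets $\Gamma(s_j)$ increase to $\Gamma(t)$. Given $v\in AD(t)$, we test stability at time $s_j$ with $v-g(t)+g(s_j)$ and let $j\to\infty$. This yields (c) at time $t$. Lemma~\ref{lem:two}, applied on $X$ and on $X_k$, now gives
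\begin{align*}
[u(t)-u(s_j)]&\le C\|g(t)-g(s_j)\|_{\Lip}+\sigma(\Gamma(t)\setminus\Gamma(s_j))^{1/2},\\
\limsup_{k\to\infty}\,[u_k(t)-u_k(s_j)]_k&\le C\|g(t)-g(s_j)\|_{\Lip}+(\lambda(t)-\lambda(s_j))^{1/2}.
\end{align*}
Since $\lambda$ is continuous at $t$, both right-hand sides vanish as $j\to\infty$. Thus \eqref{eq:power} holds for all $t\in[0,1]$. If $\beta>0$, the seminorm $[\,\cdot\,]$ controls the $L^2$-norm, and we also get $u_k(t)\to u(t)$.

\emph{Step 4: Energy balance.} Write $e(t):=\E(t,u(t),\Gamma(t))$. By \eqref{eq:approx}, \eqref{eq:power}, and dominated convergence, $s\mapsto\D(u(s),\dot g(s))$ is integrable and
\begin{equation}\label{eq:upper}
e(t)\le\W(t,u(t))+\lambda(t)\le e(0)+2\int_0^t\D(u(s),\dot g(s))\dd s .
\end{equation}
Conversely, let $0=t_0<\dots<t_n=t$ and $\Delta_i=g(t_i)-g(t_{i-1})$. We test stability at time $t_{i-1}$ with $u(t_i)-\Delta_i$ and use \eqref{eq:shift}. Summing over $i$ gives
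\[
e(t)-e(0)\ge2\sum_{i=1}^n\int_{t_{i-1}}^{t_i}\D(u(t_i),\dot g(s))\dd s-\sum_{i=1}^n\D(\Delta_i).
\]
The last sum is at most $C\max_i\|\Delta_i\|_{\Lip}\int_0^1\|\dot g\|_{\Lip}\dd s$, and so it vanishes with the mesh size. By Lemma~\ref{lem:two}, $s\mapsto u(s)$ is continuous for $[\,\cdot\,]$ wherever the monotone function $s\mapsto\sigma(\Gamma(s))$ is continuous, that is, outside a countable set. Dominated convergence gives $e(t)-e(0)\ge2\int_0^t\D(u(s),\dot g(s))\dd s$. Hence both inequalities in \eqref{eq:upper} are equalities. This proves (d) and $\lambda(t)=\sigma(\Gamma(t))$, which completes \eqref{eq:energies}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
Given $k$, let $t_i=i/k$ and $\Gamma^{-1}=\Gpre$. For $i=0,\dots,k$, let $u^i$ minimize $\W(t_i,v)+\sigma(J_v\setminus\Gamma^{i-1})$ among $v\in AD(t_i)$, and set $\Gamma^i=\Gamma^{i-1}\cup J_{u^i}$. Truncation at $L=\max_t\|g(t)\|_\infty$ does not increase this functional. Thus Theorem~\ref{th:compact} and Corollary~\ref{cor:lsc}(ii) provide a minimizer with $|u^i|\le L$. By minimality, $(u^i,\Gamma^i)$ is stable at time $t_i$. With $\Delta_i=g(t_i)-g(t_{i-1})$, the competitor $u^{i-1}+\Delta_i$ and \eqref{eq:shift} give
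\[
\E(t_i,u^i,\Gamma^i)\le\E(t_{i-1},u^{i-1},\Gamma^{i-1})+2\int_{t_{i-1}}^{t_i}\D(u^{i-1},\dot g(s))\dd s+\D(\Delta_i).
\]
For $t\in[0,1]$ and $i=\lfloor kt\rfloor$, put $\tau_k(t)=t_i$ and $(u_k(t),\Gamma_k(t))=(u^i,\Gamma^i)$. Then \eqref{eq:approx} holds with $\rho_k=\sum_i\D(\Delta_i)\to0$, and Proposition~\ref{prop:limit} applies in situation (F).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GH}]
We have $|u_k(t)|\le\max_s\|g(s)\|_\infty$, since otherwise truncation would strictly decrease $\W_k$. Proposition~\ref{prop:limit} therefore applies in situation (V) with $\tau_k(t)=t$ and $\rho_k=0$. It gives (i), and then (ii) follows from \eqref{eq:energies}. Finally, \eqref{eq:cracklsc} and the convergence of the total masses imply (iii).
\end{proof}

\section{The jump transfer}\label{sec:transfer}

We now prove Theorem~\ref{th:transfer} for a fixed space, and prepare its proof for varying spaces. We first record what two-sidedness and the coarea formula say about interfaces.

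\begin{lemma}[Interfaces]\label{lem:sides}
\begin{itemize}
\item[\rm(i)] Let $A$ and $B$ be disjoint sets of finite perimeter. If $z\in BV(X)$ is constant on $A\cup B$, then $|Dz|(\partial^*A\cap\partial^*B)=0$.
\item[\rm(ii)] Let $\mathcal P$ be a finite partition of $X$ into sets of finite perimeter, and let $E$ be a union of elements of $\mathcal P$. Then $\sigma$-a.e.\ point of $\partial^*E$ lies in $\partial^*A$ for exactly two $A\in\mathcal P$. One of them is contained in $E$ and the other in $X\setminus E$.
\item[\rm(iii)] For $w\in SBV^2(X)$, the set $J_w$ is covered up to a $\sigma$-null set by countably many sets $\partial^*\{w>s\}\cap\partial^*\{w>s'\}$, where $s<s'$ and both superlevel sets have finite perimeter.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Say $z=0$ on $A\cup B$. For $t\ne0$, either $\{z>t\}$ or its complement is disjoint from $A\cup B$. By (H2), $P(\{z>t\},\partial^*A\cap\partial^*B)=0$ for a.e.\ $t$. Now use \eqref{eq:coarea}.

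(ii) We have $P(E,\cdot)\le\sum_{A\subset E}P(A,\cdot)$ and $P(E,\cdot)\le\sum_{A\subset X\setminus E}P(A,\cdot)$. So $\sigma$-a.e.\ point of $\partial^*E$ lies in the boundary of an element of each kind. By (H2) it lies in no third one.

(iii) Choose a countable union of such sets whose intersection with $J_w$ has maximal measure, and let $R$ be the uncovered part of $J_w$. For different levels $t$, the sets $R\cap\partial^*\{w>t\}$ overlap only in $\sigma$-null sets. As $\sigma(R)<\infty$, at most countably many of them have positive measure. Hence $|Dw|(R)=0$ by \eqref{eq:coarea}. Since $R\subset J_w$, this means $\sigma(R)=0$.
\end{proof}

The next lemma replaces the reflection argument of \cite{FL}. Its last property says that, on $C_i$, the modified function jumps exactly like a multiple of a characteristic function.

\begin{lemma}[Piecewise constant jump heights]\label{lem:stair}
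Let $v\in SBV^2(X)$, let $(w^j)_j\subset SBV^2(X)$ be at most countable, and let $\varepsilon>0$. Then there are $\tilde v\in SBV^2(X)$ and finitely many disjoint compact sets $C_i\subset J_v$, together with functions $w_i$ from the family $(w^j)_j$, nonempty bounded open intervals $I_i$, and numbers $c_i\in\R$, such that
\begin{itemize}
\item[\rm(i)] $\|\tilde v-v\|_*\le\varepsilon$, $J_{\tilde v}\tsub J_v$, and $\tilde v=0$ on $\{v=0\}$;
\item[\rm(ii)] $\sigma\big((J_v\cap\bigcup_jJ_{w^j})\setminus\bigcup_iC_i\big)\le\varepsilon$;
\item[\rm(iii)] $|D(\tilde v-c_i\one_{\{w_i>t\}})|(C_i)=0$ for all $t\in I_i$ such that $\{w_i>t\}$ has finite perimeter.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Choice of the parameters.} By Lemma~\ref{lem:sides}(iii) and inner regularity, there are finitely many triples $(\omega_l,s_l,s_l')$, with $\omega_l$ in the given family and $s_l<s_l'$, and a compact set
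\[
C\subset J_v\cap\bigcup\nolimits_l\big(\partial^*\{\omega_l>s_l\}\cap\partial^*\{\omega_l>s_l'\}\big)\quad\text{with}\quad\sigma\Big(\big(J_v\cap\bigcup\nolimits_jJ_{w^j}\big)\setminus C\Big)\le\frac\varepsilon3 .
\]
Fix an integer $M\ge2$ with $2\sigma(C)/M\le\varepsilon/3$. Since $\m(C)=0$, there is a Lipschitz function $\chi\colon X\to[0,1]$, equal to $1$ near $C$, with $M\|\chi|\nabla v|\|_{L^2}\le\varepsilon/2$. Then fix $h>0$ so small that $Mh(\|\lip\chi\|_{L^2}+\|\chi\|_{L^2})\le\varepsilon/2$. Finally, choose levels $y_n=y_0+nh$, $n\in\mathbb Z$, such that all sets $\{v>y_n\}$ have finite perimeter.

\emph{Step 2: A partition and its coloring.} Let $\mathcal P$ be the partition of $X$ generated by the sets $\{v>y_n\}$, $\{\omega_l>s_l\}$, and $\{\omega_l>s_l'\}$. It is finite because $v$ is bounded. Each $A\in\mathcal P$ lies in one band $\{y_{n-1}<v\le y_n\}$, and we call $n\bmod M$ the color of $A$. By Lemma~\ref{lem:sides}(ii), after removing a $\sigma$-null set, $C$ is the disjoint union of the pieces
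\[
C_{AB}=C\cap\partial^*A\cap\partial^*B ,
\]
indexed by unordered pairs of distinct elements $A,B\in\mathcal P$. Each piece involves at most two colors. Hence there is a color $r$ such that the pieces involving $r$ have total measure at most $2\sigma(C)/M\le\varepsilon/3$. We discard these pieces, as well as those of measure zero. In each remaining piece we choose a compact set $C_i$, losing at most $\varepsilon/3$ in total. This gives (ii).

\emph{Step 3: The staircase.} Let $\psi\colon\R\to\R$ be the Lipschitz function with $\psi(0)=0$ whose slope on $(y_{n-1},y_n)$ is $M$ if $n\equiv r\bmod M$, and $0$ otherwise. The function $\psi-{\rm id}$ is $M$-Lipschitz and $Mh$-periodic, and $|\psi-{\rm id}|\le Mh$. We define
\[
\tilde v:=v+\chi\,(\psi(v)-v).
\]
By \eqref{eq:calculus} we have $J_{\tilde v}\tsub J_v$ and $|\nabla(\tilde v-v)|\le M\chi|\nabla v|+Mh\lip\chi$. Thus (i) follows from Step~1.

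Let $C_i\subset C_{AB}$. For some $l$, a subset of $C_{AB}$ of positive measure lies in $\partial^*\{\omega_l>s_l\}\cap\partial^*\{\omega_l>s_l'\}$. By Lemma~\ref{lem:sides}(ii), each of these two nested superlevel sets contains exactly one of $A$ and $B$. After exchanging $A$ and $B$ if necessary,
\[
A\subset\{\omega_l>s_l'\},\qquad B\subset\{\omega_l\le s_l\}.
\]
Neither $A$ nor $B$ has color $r$. Therefore $\psi(v)$ takes a constant value $a$ on $A$ and a constant value $b$ on $B$. Put $w_i=\omega_l$, $I_i=(s_l,s_l')$, and $c_i=a-b$. For $t\in I_i$, the function $\psi(v)-c_i\one_{\{w_i>t\}}$ equals $b$ on all of $A\cup B$. Since $\tilde v=\psi(v)$ near $C$, Lemma~\ref{lem:sides}(i) gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transfer} in situation {\rm(F)}]
It suffices to obtain the statement with a fixed multiple of $\varepsilon$. Steps 1 and 2 are valid in both situations.

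\emph{Step 1: Choice of the levels.} We apply Lemma~\ref{lem:stair}, and denote by $w_{i,k}$ the given sequence with limit $w_i$. For $\delta>0$, let $U_i$ be the open $\delta$-neighborhood of $C_i$ in $Z$. For small $\delta$ these sets are disjoint. For $\mathbf t=(t_i)_i\in\prod_iI_i$, consider
\[
p_k(\mathbf t):=\sum\nolimits_i\Big(P(\{w_i>t_i\},U_i\setminus C_i)+P(\{w_{i,k}>t_i\},U_i\setminus\Gamma_k)+\delta P(\{w_{i,k}>t_i\})\Big).
\]
Since $J_{w_{i,k}}\tsub\Gamma_k$, we have $|Dw_{i,k}|(U_i\setminus\Gamma_k)=\int_{U_i}|\nabla w_{i,k}|\dd\m_k\le c\,\m_k(U_i)^{1/2}$, with $c$ independent of $k$ and $\delta$. Enlarging $c$, also $|Dw_{i,k}|(X_k)\le c$. By \eqref{eq:coarea}, the upper limit as $k\to\infty$ of the mean value of $p_k$ is at most
\[
\sum\nolimits_i\frac1{|I_i|}\Big(|Dw_i|(U_i\setminus C_i)+c\,\m(\overline{U_i})^{1/2}+c\,\delta\Big).
\]
This tends to $0$ with $\delta$, because $C_i$ is compact and $\m(C_i)=0$. We fix $\delta$ such that it is less than $\varepsilon$. By Fatou's lemma, $\liminf_kp_k(\mathbf t)<\varepsilon$ for all $\mathbf t$ in a set of positive measure. We choose such a $\mathbf t$ for which, in addition, each $E_i:=\{w_i>t_i\}$ has finite perimeter and $\m(\{w_i=t_i\})=0$. Put $E_{i,k}:=\{w_{i,k}>t_i\}$. Along a subsequence we then have $\one_{E_{i,k}}\rightharpoonup\one_{E_i}$ and
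\begin{equation}\label{eq:small}
\sum\nolimits_iP(E_i,U_i\setminus C_i)+\sum\nolimits_iP(E_{i,k},U_i\setminus\Gamma_k)\le\varepsilon .
\end{equation}

\emph{Step 2: Removing the jump.} Choose $\varphi_i\in\Lip(Z)$ with $\supp\varphi_i\subset U_i$ and $\varphi_i=c_i$ near $C_i$. Define
\begin{equation}\label{eq:vprime}
v':=\tilde v-\sum\nolimits_i\varphi_i\one_{E_i}.
\end{equation}
Near $C_i$ we have $v'=\tilde v-c_i\one_{E_i}$, and so $|Dv'|(C_i)=0$ by Lemma~\ref{lem:stair}(iii). Consequently,
\[
J_{v'}\tsub\Big(J_v\setminus\bigcup\nolimits_iC_i\Big)\cup\bigcup\nolimits_i\big(\partial^*E_i\cap(U_i\setminus C_i)\big).
\]
Lemma~\ref{lem:stair}(ii) and \eqref{eq:small} then yield
\begin{equation}\label{eq:rest}
\sigma(J_{v'}\setminus\Gpre)\le\sigma(J_v\setminus\Gamma)+2\varepsilon .
\end{equation}

\emph{Step 3: Reinstating the jump.} In situation (F) we set $\hat v:=\tilde v$ and
\[
v_k:=v'+\sum\nolimits_i\varphi_i\one_{E_{i,k}}=\tilde v+\sum\nolimits_i\varphi_i\big(\one_{E_{i,k}}-\one_{E_i}\big).
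\]
On $X_D$ we have $\tilde v=0$ and $w_{i,k}=w_i=0$, hence $v_k=0$. The sequence is bounded, and by \eqref{eq:calculus} and (H1),
\[
|v_k-\tilde v|+|\nabla(v_k-\tilde v)|\le\sum\nolimits_i\|\varphi_i\|_{\Lip}\,\one_{E_{i,k}\triangle E_i}\to0\quad\text{in }L^2(X).
\]
Thus $v_k\to\hat v$ strongly. Finally, $J_{v_k}\tsub J_{v'}\cup\bigcup_i(\partial^*E_{i,k}\cap U_i)$ and $\Gpre\tsub\Gamma_k$. By \eqref{eq:small} and \eqref{eq:rest} we conclude that $\sigma(J_{v_k}\setminus\Gamma_k)\le\sigma(J_v\setminus\Gamma)+3\varepsilon$.
\end{proof}

\section{The jump transfer on varying spaces}\label{sec:varying}

Throughout this section we are in situation (V). The functions $v'$ and $\varphi_i$ in \eqref{eq:vprime} now have to be carried over to $X_k$ as well. We begin with the $\varphi_i$.

\begin{lemma}[Recovery of products]\label{lem:products}
Let $U\subset Z$ be open, let $\varphi\in\Lip(Z)$ with $\supp\varphi\subset U$, and let $\one_{E_k}\rightharpoonup\one_E$. Then there are $z_k\in SBV^2(X_k)$ with $z_k\to\varphi\one_E$ strongly and $J_{z_k}\tsub\partial^*E_k\cap U$.
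\end{lemma}

\begin{proof}
Take $f_k$ from (V4), and a Lipschitz function $\zeta\colon Z\to[0,1]$ with support in $U$ and $\zeta=1$ near $\supp\varphi$. Then $\varphi_k:=\zeta f_k\to\varphi$. Since $\lip\zeta=0$ on $\supp\varphi$, we have $|\nabla\varphi_k|\le|\nabla f_k|+\|\zeta\|_{\Lip}|f_k-\varphi|$. Hence $\limsup_k\D_k(\varphi_k)\le\D(\varphi)$.

Put $z_k:=\varphi_k\one_{E_k}$. By \eqref{eq:product}, we have $z_k\rightharpoonup\varphi\one_E$ and $J_{z_k}\tsub\partial^*E_k\cap U$. Lemma~\ref{lem:local} gives $\D_k(z_k)+\D_k(\varphi_k-z_k)=\D_k(\varphi_k)$, and the analogous identity holds on $X$. Both terms on the left are lower semicontinuous, so both converge.
\end{proof}

The next lemma combines the idea behind the Poincar\'e inequality in $SBV$ of \cite{DGCL} with the standard Lipschitz truncation by maximal functions. We use that $\m$ is doubling on $X$ and that, by the Poincar\'e inequality \cite{Raj}, there are $c$ and $\Lambda\ge1$ with
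\begin{equation}\label{eq:iso}
\min\{\m(B_r(x)\cap E),\,\m(B_r(x)\setminus E)\}\le c\,r\,P(E,B_{\Lambda r}(x)).
\end{equation}
In the rest of this section, $c$ denotes constants which depend only on $X$.

\begin{lemma}[Cutting out a jump set]\label{lem:cut}
For $v\in SBV^2(X)$ and $\varepsilon>0$ there are $z\in\Lip(Z)$ and $G\subset X$ with $P(G)\le c\,\sigma(J_v)$ and $\|v-z\one_{X\setminus G}\|_*\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $v_B$ denote a median of $v$ on a ball $B$. Consider $B=B_r(x)$ and a ball $B'\subset B$ of radius $r/2$. If $t$ lies strictly between $v_B$ and $v_{B'}$, then both $\{v>t\}$ and its complement have measure at least $\m(B')/2$ in $B$. By \eqref{eq:iso} and doubling, $P(\{v>t\},B_{\Lambda r}(x))\ge2\theta\,\m(B)/r$ for some $\theta>0$ depending only on $X$. Suppose that
\begin{equation}\label{eq:good}
\sigma(J_v\cap B_{\Lambda r}(x))\le\theta\,\m(B_r(x))/r .
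\end{equation}
Then $P(\{v>t\},B_{\Lambda r}(x)\setminus J_v)\ge\theta\,\m(B)/r$. Integrating in $t$ and using \eqref{eq:coarea}, we get
\begin{equation}\label{eq:medians}
|v_B-v_{B'}|\le\frac{r}{\theta\,\m(B)}\int_{B_{\Lambda r}(x)}|\nabla v|\dd\m\le c\,r\,\mathcal M(x),
\end{equation}
where $\mathcal M\in L^2(X)$ is the Hardy--Littlewood maximal function of $|\nabla v|$.

For $\rho>0$, let $S$ be the set of points $x$ at which \eqref{eq:good} fails for some $r<\rho$. The $5r$-covering lemma provides disjoint balls $B_{\Lambda r_n}(x_n)$, with $r_n<\rho$, such that \eqref{eq:good} fails for $(x_n,r_n)$ and $S\subset\bigcup_nB_{5\Lambda r_n}(x_n)$. By \eqref{eq:coarea} for the distance function, there are $R_n\in(5\Lambda r_n,6\Lambda r_n)$ with $P(B_{R_n}(x_n))\le c\,\m(B_{r_n}(x_n))/r_n$. Hence $G:=\bigcup_nB_{R_n}(x_n)\supset S$ satisfies
\[
P(G)\le c\,\sigma(J_v),\qquad\m(G)\le c\,\rho\,\sigma(J_v).
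\]

Let $x,y\notin G$ be Lebesgue points of $v$ with $0<s:=d(x,y)<\rho/2$. We apply \eqref{eq:medians} to $B_s(y)\subset B_{2s}(x)$ and along the dyadic chains of balls shrinking to $x$ and to $y$. This gives $|v(x)-v(y)|\le c\,s\,(\mathcal M(x)+\mathcal M(y))$. For $\lambda\ge\|v\|_\infty/\rho$, it follows that $v$ is $c\lambda$-Lipschitz on $\{\mathcal M\le\lambda\}\setminus G$, up to a null set. Let $z$ be a $c\lambda$-Lipschitz extension to $Z$ with $|z|\le\|v\|_\infty$. By Lemma~\ref{lem:local},
\[
\|v-z\one_{X\setminus G}\|_*^2\le c\int_{G\cup\{\mathcal M>\lambda\}}\big(|\nabla v|^2+\|v\|_\infty^2\big)\dd\m+c\,\lambda^2\,\m(\{\mathcal M>\lambda\}).
\]
Since $\mathcal M\in L^2(X)$, this is at most $\varepsilon^2$ if we first take $\rho$ small and then $\lambda$ large.
\end{proof}

\begin{lemma}[Recovery of the Griffith energy]\label{lem:recovery}
For $v\in SBV^2(X)$ and $\varepsilon>0$ there are $\bar v\in SBV^2(X)$ and, along a subsequence, $\bar v_k\in SBV^2(X_k)$ such that $\bar v_k\to\bar v$ strongly, $\|\bar v-v\|_*\le\varepsilon$, and $\limsup_k\sigma_k(J_{\bar v_k})\le\sigma(J_v)+\varepsilon$.
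\end{lemma}

\begin{proof}
We carry out Steps 1 and 2 of the proof of Theorem~\ref{th:transfer} on the fixed space $X$, with the single constant sequence $w_k=v$ and with $\Gamma_k=\Gamma=J_v$. This gives $\tilde v=v'+\sum_{i\ge1}\varphi_i\one_{E_i}$ with $\|\tilde v-v\|_*\le\varepsilon$. Since the $C_i$ are disjoint subsets of $J_v$, estimates \eqref{eq:rest} and \eqref{eq:small} show that
\[
\sigma(J_{v'})\le2\varepsilon,\qquad\sum\nolimits_{i\ge1}P(E_i,U_i)\le\sigma(J_v)+\varepsilon .
\]
Apply Lemma~\ref{lem:cut} to $v'$, and put $\varphi_0=z$, $E_0=X\setminus G$, and $U_0=Z$. Then $\bar v:=\sum_{i\ge0}\varphi_i\one_{E_i}$ satisfies $\|\bar v-v\|_*\le2\varepsilon$, and $\sum_{i\ge0}P(E_i,U_i)\le\sigma(J_v)+c\,\varepsilon$.

Choose open sets $U_i'$ with $\supp\varphi_i\subset U_i'\subset\overline{U_i'}\subset U_i$. By (V3), along a subsequence there are sets $E_{i,k}$ with $\one_{E_{i,k}}\rightharpoonup\one_{E_i}$ and $\limsup_kP(E_{i,k},U_i')\le P(E_i,U_i)$. Lemma~\ref{lem:products} provides $z_{i,k}\to\varphi_i\one_{E_i}$ strongly, with $J_{z_{i,k}}\tsub\partial^*E_{i,k}\cap U_i'$. By Corollary~\ref{cor:lsc}(iii), $\bar v_k:=\sum_iz_{i,k}\to\bar v$ strongly. Moreover, $\limsup_k\sigma_k(J_{\bar v_k})\le\sigma(J_v)+c\,\varepsilon$. As $\varepsilon$ was arbitrary, the lemma follows.
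\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transfer} in situation {\rm(V)}]
Let $E_i$, $E_{i,k}$, $U_i$, $\varphi_i$, and $v'$ be given by Steps 1 and 2 in Section~\ref{sec:transfer}. Lemma~\ref{lem:recovery}, applied to $v'$, provides $\bar v_k\to\bar v$. Lemma~\ref{lem:products} provides $z_{i,k}\to\varphi_i\one_{E_i}$ strongly, with $J_{z_{i,k}}\tsub\partial^*E_{i,k}\cap U_i$. Then
\[
v_k:=\bar v_k+\sum\nolimits_iz_{i,k}\ \to\ \hat v:=\bar v+\sum\nolimits_i\varphi_i\one_{E_i}\qquad\text{strongly}.
\]
By \eqref{eq:vprime} we have $\hat v-\tilde v=\bar v-v'$, so that $\|\hat v-v\|_*\le2\varepsilon$. By \eqref{eq:small} and \eqref{eq:rest},
\[
\limsup_{k\to\infty}\sigma_k(J_{v_k}\setminus\Gamma_k)\le\sigma(J_{v'})+2\varepsilon\le\sigma(J_v\setminus\Gamma)+4\varepsilon .\qedhere
\]
\end{proof}

\appendix

\section{Verification of the hypotheses}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
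In all cases the ambient space is complete, and on bounded sets it is doubling and supports a $(1,1)$-Poincar\'e inequality, see \cite{Raj} and \cite{NSW,Jer}. The local compactness theorem of \cite{Mir} therefore gives (H3).

Let $\mathcal H$ be the codimension-one Hausdorff measure. Let $\partial^*E$ be the set of points of $X$ at which both $E$ and $X\setminus E$ have positive upper density. Then $\m(\partial^*E)=0$ by the Lebesgue density theorem. By \cite[Theorem 5.3]{A02}, applied locally, $P(E,\cdot)$ and $\mathcal H\res\partial^*E$ are mutually absolutely continuous for every set $E$ of finite perimeter. We check below that
\begin{equation}\label{eq:triple}
\mathcal H(\partial^*E_1\cap\partial^*E_2\cap\partial^*E_3)=0\quad\text{for pairwise disjoint sets }E_1,E_2,E_3\text{ of finite perimeter}.
\end{equation}

\emph{Step 1: \eqref{eq:triple} implies {\rm(H1)} and {\rm(H2)}.} Define $\sigma(B):=\sup\sum_jP(F_j,B_j)$, where the supremum runs over countable families of sets $F_j$ of finite perimeter and of disjoint Borel sets $B_j\subset B$. This is a Borel measure with $\sigma\ll\mathcal H$, so (H2) follows from \eqref{eq:triple}. For (H1) we have to show that $P(F,B)\le P(E,B)$ for all sets $E,F$ of finite perimeter and all Borel sets $B\subset\partial^*E$. We may assume that $B\subset\partial^*E\cap\partial^*F$.

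Consider the partition of $X$ into the four sets generated by $E$ and $F$. By \eqref{eq:triple}, at $\mathcal H$-a.e.\ $x\in B$ exactly two of them have positive upper density. These two are separated both by $E$ and by $F$. Hence $E\triangle F$ contains both or neither of them, and $x\notin\partial^*(E\triangle F)$. Since $\one_F=|\one_E-\one_{E\triangle F}|$, we obtain $P(F,B)\le P(E,B)+P(E\triangle F,B)=P(E,B)$.

\emph{Step 2: $\RCD$ spaces.} By \cite[Proposition 4.2]{BPS2}, a set $E$ of finite perimeter has density $\frac12$ at $\mathcal H$-a.e.\ point of $\partial^*E$. Three disjoint sets cannot all have density $\frac12$ at the same point, which gives \eqref{eq:triple}.

For Lipschitz functions $f$ we have $|Df|=|\nabla f|_w\,\m$ by \cite{GH}. Since the space is infinitesimally Hilbertian, $|\nabla f|^2$ satisfies the parallelogram law pointwise a.e. By the Poincar\'e inequality and the weak-type estimate for the maximal function of $|Du|$, every $u\in BV(X)$ agrees with a Lipschitz function outside a set of arbitrarily small measure. Lemma~\ref{lem:local}, which uses only (H1), extends the pointwise parallelogram law to $BV(X)$. This proves (H4).

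\emph{Step 3: Sub-Riemannian spaces.} Let $Y_1,\dots,Y_q$ be the generating vector fields. By \cite{AGM}, for $u\in BV(X)$ the distributional derivative $(Y_1u,\dots,Y_qu)$ is a vector measure with total variation $|Du|$. Thus $|\nabla u|$ is the Euclidean norm of a vector depending linearly on $u$, and (H4) holds.

We prove \eqref{eq:triple} by slicing; for Carnot groups, see also the locality result in \cite{AS}. It suffices to show that the greatest common lower bound $\mu$ of the three measures $P(E_i,\cdot)$ vanishes. Write $Y_l\one_{E_i}=\nu_{i,l}\,P(E_i,\cdot)$ with $|\nu_i|=1$, and put $Y_a=\sum_la_lY_l$ for $a\in\R^q$. By Fubini's theorem we can fix $a$ such that, at $\mu$-a.e.\ point, $Y_a\ne0$ and $a\cdot\nu_i\ne0$ for $i=1,2,3$. Then $\mu\ll\mu_i:=|Y_a\one_{E_i}|$ for each $i$.

Near a point where $Y_a\ne0$, choose coordinates $(x_1,x')$ in which $Y_a=\partial_1$. By the slicing theory of \cite[Section 3.11]{AFP}, up to a smooth positive factor $\mu_i$ is the integral over $x'$ of the counting measures on the jump points of $\one_{E_i}(\cdot,x')$. For a.e.\ $x'$, the three sections are, up to null sets, disjoint finite unions of intervals. They have no common jump point. By uniqueness of the disintegration with respect to $x'$, the minimum of the three densities ${\rm d}\mu_i/{\rm d}(\mu_1+\mu_2+\mu_3)$ vanishes a.e.\ on $\{Y_a\ne0\}$. Since $\mu\ll\mu_i$ for each $i$, and $\mu$ is concentrated on $\{Y_a\ne0\}$, we conclude that $\mu=0$.
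\end{proof}

\end{document}
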